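\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\def\d{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Gelfand--Zetlin polytopes, one coordinate at a time]
{Counting vertices of Gelfand--Zetlin polytopes one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the partial differential equation of Gusev,
Kiritchenko and Timorin for the numbers of vertices of Gelfand--Zetlin
polytopes. The only geometric step is to list the vertices of a polytope
lying between the graphs of two affine functions. We also obtain short
proofs of their explicit formulas, and of the equation of An, Cho and Kim
for faces of all dimensions.
\end{abstract}
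\maketitle

\section{Introduction and statement of results}

Gelfand--Zetlin polytopes originate in the representation theory of $GL_n$
\cite{GZ} and serve as a model for Schubert calculus \cite{KST}.
Given real numbers $\lambda_1\le\dots\le\lambda_n$, put $u_{0,j}=\lambda_j$.
The polytope $GZ(\lambda)\subset\R^{n(n-1)/2}$ consists of all triangular
tables $(u_{i,j})$ such that
$$
u_{i-1,j}\le u_{i,j}\le u_{i-1,j+1}
\qquad(1\le i\le n-1,\ \ 1\le j\le n-i).
$$
We call $u_{i-1,j}$ and $u_{i-1,j+1}$ the \emph{parents} of the entry
$u_{i,j}$. Let $V(\lambda)$ be the number of vertices of $GZ(\lambda)$,
with $V(\varnothing)=1$.

Write $1^{i_1}\dots k^{i_k}$ for the non-decreasing sequence in which $j$
occurs $i_j\ge0$ times. For $k\ge1$, form the series
$$
E_k=\sum_{i\ge0}V(1^{i_1}\dots k^{i_k})\,
\frac{z_1^{i_1}\cdots z_k^{i_k}}{i_1!\cdots i_k!},\qquad
G_k=\sum_{i\ge0}V(1^{i_1}\dots k^{i_k})\,y_1^{i_1}\cdots y_k^{i_k},
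$$
and set $\d_j=\d/\d z_j$. Our aim is a simple proof of the main theorem of
Gusev, Kiritchenko and Timorin \cite{GKT}:

\begin{thm}\label{t:pde}
For every $k\ge1$,
$$
\d_1\cdots\d_k\,E_k=(\d_1+\d_2)\cdots(\d_{k-1}+\d_k)\,E_k.
$$
\end{thm}

The next three theorems are also due to \cite{GKT}.
Let $\Delta_jH=(H-H|_{y_j=0})/y_j$.

\begin{thm}\label{t:dde}
For every $k\ge1$,
$$
\Delta_1\cdots\Delta_k\,G_k=
(\Delta_1+\Delta_2)\cdots(\Delta_{k-1}+\Delta_k)\,G_k.
$$
\end{thm}

\begin{thm}\label{t:G3}
We have
$$
G_3(x,y,z)=\frac{2xz-y(1-x-z)-y\sqrt{1-2(x+z)+(x-z)^2}}
{2(1-x-z)((x+y)(y+z)-y)}.
$$
\end{thm}

\begin{thm}\label{t:coeff}
Let $k,\ell,m\ge0$ and $s=k+\ell+m$. Then $V_{k,\ell,m}=V(1^k2^\ell3^m)$
is the coefficient of $x^kz^m$ in the series
$$
\frac{1-xz}{1+xz}\,(1+x)^s(1+z)^s.
$$
For $\ell>0$, it is also the coefficient of $x^kz^m$ in the polynomial
$$
\frac{1-xz}{1+xz}\left((1+x)^s(1+z)^s-(x+z)^s\right).
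$$
\end{thm}

Theorem \ref{t:pde} is equivalent to a recurrence for the numbers
$V(\lambda)$, so any proof has to establish that recurrence.
The proof in \cite{GKT} projects $GZ(\lambda)$ onto a cube.
It needs the fact that vertices go to vertices, which is left to the
reader there, and a description of the fibers. The outcome is encoded by
iterating an operator on a polynomial ring, and is transferred to $E_k$
by formal integration. Two later papers treat all faces.
An, Cho and Kim \cite{ACK} identify faces with subgraphs of a ladder
diagram, and Melikhova \cite{Me} combines the projection onto the cube
with derived subdivisions.

We instead forget a single coordinate, the last one. The fibers are then
segments, and the vertices can be read off at once.
The complete proof of Theorem \ref{t:pde} consists of Section \ref{s:rec}
and the first proof in Section \ref{s:eq}.
It uses no result from the papers cited here.

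The description of vertices obtained on the way is known. It is stated in
\cite[Proposition 2.1]{Ma}, with a one-sentence appeal to the maximality
of the set of facets through a vertex, and equivalent descriptions appear
in \cite{DKK,NNU,P}. Adding one dimension at a time is also a familiar
idea: it underlies twisted cubes \cite{GK}, the small resolutions of
\cite{BCKS}, and the construction of $GZ(\lambda)$ in \cite{K}.
Our contribution is the short route from the definition to the theorems.

The same argument counts faces. Let $f_\lambda(t)=\sum_F t^{\dim F}$, where
$F$ runs over the nonempty faces of $GZ(\lambda)$, including the polytope
itself, and let $f_\varnothing=1$. Define $\Phi_k$ like $E_k$, with
$f_\lambda(t)$ in place of $V(\lambda)$. We recover the equation of
\cite{ACK}:

\begin{thm}\label{t:faces}
The series
$$
\Bigl(\d_1\d_3\cdots\d_{2k-1}-
\prod_{j=1}^{k-1}(\d_{2j-1}+t\,\d_{2j}+\d_{2j+1})\Bigr)\Phi_{2k-1}
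$$
vanishes upon setting $z_2=z_4=\dots=z_{2k-2}=0$.
\end{thm}

\section{Recurrence relations}\label{s:rec}

\begin{lem}\label{l:seg}
Let $a\le b$ be affine functions on a polytope $Q$, and let
$$
P=\{(q,c)\mid q\in Q,\ a(q)\le c\le b(q)\}.
$$
The vertices of $P$ are the points $(q,a(q))$ and $(q,b(q))$, where $q$
is a vertex of $Q$.
\end{lem}

\begin{proof}
A point with $a(q)<c<b(q)$ is interior to a vertical segment in $P$.
So every vertex of $P$ lies on the graph of $a$ or on the graph of $b$.
Each graph is a face of $P$, and is an affine copy of $Q$.
Finally, a point of a face is a vertex of $P$ exactly when it is a vertex
of that face.
\end{proof}

\begin{prop}\label{p:rec}
The vertices of $GZ(\lambda)$ are the tables in which every entry equals
one of its parents. Consequently, for $n\ge1$,
\begin{equation}\label{e:rec}
V(\lambda)=\sum_\mu V(\mu),
\end{equation}
the sum being over all distinct sequences $\mu=(\mu_1,\dots,\mu_{n-1})$
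with $\mu_j\in\{\lambda_j,\lambda_{j+1}\}$.
\end{prop}

\begin{proof}
Starting from a point, adjoin the coordinates $u_{i,j}$ one by one, row
after row, each with its two inequalities. Every step has the form
$Q\mapsto P$ of Lemma \ref{l:seg}, with $a$ and $b$ the parents of the new
entry. Indeed, $a\le b$ already holds on $Q$: for $i=1$ because $\lambda$
is non-decreasing, and for $i>1$ because
$u_{i-1,j}\le u_{i-2,j+1}\le u_{i-1,j+1}$.
The lemma now gives the first claim. To get \eqref{e:rec}, sort the
vertices by the row $\mu=(u_{1,1},\dots,u_{1,n-1})$. By the first claim,
the rows below $\mu$ form an arbitrary vertex of $GZ(\mu)$.
\end{proof}

For instance, $V(123)=V(12)+V(13)+V(22)+V(23)=2+2+1+2=7$.

\section{Equations on the generating functions}\label{s:eq}

\begin{proof}[Proof of Theorem \ref{t:pde}]
For a non-decreasing sequence $\mu$ with terms in $\{1,\dots,k\}$, put
$\d_\mu=\prod_j\d_{\mu_j}$. Taylor's formula gives
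$V(\mu)=(\d_\mu E_k)(0)$.

Take any $i_1,\dots,i_k\ge0$, and let
$\d^i=\d_1^{i_1}\cdots\d_k^{i_k}$ and $\lambda=1^{i_1+1}\dots k^{i_k+1}$.
Among the pairs of adjacent terms of $\lambda$, the pair $(j,j)$ occurs
$i_j$ times, and the pair $(j,j+1)$ occurs once for each $j<k$.
Hence, with $\mu$ ranging as in \eqref{e:rec},
$$
\d_\lambda=\d^i\,\d_1\cdots\d_k,\qquad
\sum_\mu\d_\mu=\d^i\,(\d_1+\d_2)\cdots(\d_{k-1}+\d_k).
$$
So \eqref{e:rec} says that the two sides of the asserted equation have
the same derivative $\d^i$ at the origin. As $i$ is arbitrary, they are
equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dde}]
The operator $\Delta_j$ lowers the exponent of $y_j$ by one and kills
monomials not containing $y_j$. Thus these operators commute, and
$(\Delta^iH)(0)$ is the coefficient of $y_1^{i_1}\cdots y_k^{i_k}$ in $H$.
The preceding proof therefore applies with $\Delta_j$ and $G_k$ in place
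of $\d_j$ and $E_k$.
\end{proof}

\section{Proofs of Theorems \ref{t:G3} and \ref{t:coeff}}

In \cite{GKT}, these formulas are derived by solving a functional equation
with an unknown boundary term and by skew-symmetrizing tables of
coefficients, respectively. We check both against a single recurrence.

Set $V_{k,\ell,m}=0$ if $k<0$ or $m<0$. For $k,m\ge0$, relation
\eqref{e:rec} reads
\begin{align}
V_{k,\ell,m}&=V_{k,\ell-1,m}+V_{k-1,\ell,m}+V_{k,\ell,m-1}
 +V_{k-1,\ell+1,m-1} &&(\ell>0),\label{e:a}\\
V_{k,0,m}&=V_{k-1,0,m}+V_{k,0,m-1} &&(k+m>0).\label{e:b}
\end{align}
Indeed, when $k,m>0$, the rows $\mu$ in \eqref{e:a} are
$1^{k-1}\alpha\,2^{\ell-1}\beta\,3^{m-1}$ with $\alpha\in\{1,2\}$ and
$\beta\in\{2,3\}$, and those in \eqref{e:b} are $1^{k-1}\gamma\,3^{m-1}$
with $\gamma\in\{1,3\}$. When $k=0$ or $m=0$, the corresponding choice
disappears, as do the terms with a negative index.
Both relations lower $k+\ell+m$ by one. Together with $V_{0,0,0}=1$, they
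therefore determine all the numbers $V_{k,\ell,m}$.

\begin{proof}[Proof of Theorem \ref{t:G3}]
Let
$$
\rho,\rho'=\tfrac12\Bigl(1-x-z\pm\sqrt{1-2(x+z)+(x-z)^2}\Bigr)
$$
be the roots of $(x+y)(y+z)-y=y^2-(1-x-z)y+xz$. They are power series in
$x,z$, and $\rho$ has constant term $1$. The series $w=1/\rho$ satisfies
$w=1+(x+z)w+xzw^2$. Hence, for $W_\ell=w^\ell/(1-x-z)$, we have
$$
W_\ell=W_{\ell-1}+(x+z)W_\ell+xzW_{\ell+1}\quad(\ell>0),\qquad
W_0=1+(x+z)W_0.
$$
Thus the coefficients of $x^kz^m$ in $W_\ell$ obey \eqref{e:a},
\eqref{e:b} and the initial condition, and so equal $V_{k,\ell,m}$.
Using $\rho\rho'=xz$, we get
$$
(1-x-z)\,G_3=\sum_{\ell\ge0}(wy)^\ell=\frac{\rho}{\rho-y}
=\frac{\rho(\rho'-y)}{(\rho-y)(\rho'-y)}
=\frac{xz-\rho y}{(x+y)(y+z)-y}.
$$
It remains to substitute the value of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coeff}]
Put $R=(1-xz)/(1+xz)$ and $S=(1+x)(1+z)$. Let $U_{k,\ell,m}$ be the
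coefficient of $x^kz^m$ in $RS^{k+\ell+m}$, so that $U_{0,0,0}=1$.
These numbers obey \eqref{e:a} because $RS^s=(1+x+z+xz)RS^{s-1}$.
For \eqref{e:b}, let $s=k+m>0$. The difference of the two sides is the
coefficient of $x^kz^m$ in $(S-x-z)RS^{s-1}=(1-xz)S^{s-1}$, namely
$$
\binom{s-1}{k}\binom{s-1}{m}-\binom{s-1}{m-1}\binom{s-1}{k-1}.
$$
This is zero by the symmetry of binomial coefficients.
Hence $U_{k,\ell,m}=V_{k,\ell,m}$.

If $\ell>0$, all terms of $R(x+z)^s$ have degree at least $s>k+m$, so
subtracting this series does not affect the coefficient of $x^kz^m$.
The result is a polynomial, since $S-(x+z)=1+xz$ divides $S^s-(x+z)^s$.
\end{proof}

\section{Proof of Theorem \ref{t:faces}}

Call a table \emph{marked} if every entry equals one of its parents or
their arithmetic mean. Such tables occur in \cite{ACK}, and the recurrence
\eqref{e:frec} below is equivalent to those of \cite{ACK,Me}.

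\begin{prop}\label{p:faces}
The relative interior of every nonempty face of $GZ(\lambda)$ contains
exactly one marked table. The dimension of the face is the number of
entries of this table that lie strictly between their parents.
\end{prop}

\begin{proof}
We follow the steps $Q\mapsto P$ from the proof of Proposition
\ref{p:rec}, and assume the claim for $Q$. Let $F$ be a nonempty face of
$Q$, let $F^\circ$ be its relative interior, and let $q\in F^\circ$ be its
marked point. The nonnegative affine function $b-a$ either vanishes on
$F$ or is positive on all of $F^\circ$.

In the first case, the part of $P$ over $F^\circ$ is the relative interior
of one face, the graph of $a$ over $F$. It has dimension $\dim F$, and its
only marked point is $(q,a(q))$. In the second case, this part splits into
the relative interiors of three faces: the graphs of $a$ and $b$ over $F$,
and the full preimage of $F$. Their dimensions are $\dim F$, $\dim F$ and
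$\dim F+1$. Each contains one marked point, lying over $q$ at height
$a(q)$, $b(q)$ and $(a(q)+b(q))/2$, respectively.
As $F$ varies, these relative interiors cover $P$, so no face is missed.
\end{proof}

Sorting marked tables by the row $\mu$ below $\lambda$ gives
\begin{equation}\label{e:frec}
f_\lambda(t)=\sum_\mu t^{d(\mu)}f_\mu(t).
\end{equation}
Here $\mu$ runs over the distinct sequences with
$\mu_j\in\{\lambda_j,(\lambda_j+\lambda_{j+1})/2,\lambda_{j+1}\}$, and
$d(\mu)$ counts the indices $j$ with $\lambda_j<\mu_j<\lambda_{j+1}$.
Take $\lambda=1^{i_1+1}3^{i_2+1}\dots(2k-1)^{i_k+1}$ and
$D=\d_1^{i_1}\d_3^{i_2}\cdots\d_{2k-1}^{i_k}$. As in Section \ref{s:eq},
$$
\d_\lambda=D\,\d_1\d_3\cdots\d_{2k-1},\qquad
\sum_\mu t^{d(\mu)}\d_\mu=
D\prod_{j=1}^{k-1}(\d_{2j-1}+t\,\d_{2j}+\d_{2j+1}).
$$
By \eqref{e:frec}, every derivative of the series in Theorem \ref{t:faces}
with respect to $z_1,z_3,\dots,z_{2k-1}$ vanishes at $z=0$.
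This proves the theorem.

\subsection*{Open problems}
It is asked in \cite{GKT} whether $G_4$ is algebraic. Our proof of Theorem
\ref{t:G3} relies on there being only one middle multiplicity $\ell$, and
it does not settle this question.

\end{document}
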